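\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\A{\mathcal{A}}
\def\OPT{\mathcal{O}}
\def\V{\mathcal{V}}
\def\one{\mathbf{1}}

\begin{document}

\title{Beyond One Third in Dynamic Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents enter a market one at a time, stay for $d$ periods, and may be paired while they overlap. An adversary chooses the value of every pair, and the graph need not be bipartite. Ashlagi, Burq, Jaillet and Saberi gave a $1/4$-competitive algorithm for maximizing the total value.

We prove that there is a randomized $0.34$-competitive algorithm. The guarantee holds for every $d$, and more generally whenever agents leave in the order in which they arrived. The algorithm rounds a fractional plan while keeping the availability of the agents exactly independent, by means of a network flow. The plan is obtained from the minimax theorem, so we make no claim about running time. We do not determine the optimal ratio.
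\end{abstract}

\section{Introduction}

A carpooling platform can hold a request for only a short time. When that time runs out, it must pair the passenger with someone who is waiting or let her ride alone. A pairing uses up a second passenger, who might have had a much better partner a moment later.

\citet{abjs} model this tradeoff by a weighted graph whose vertices arrive one per period and leave $d$ periods later. They show that no algorithm has a competitive ratio above $1/2$, and that their Postponed Dynamic Deferred Acceptance (PDDA) algorithm achieves $1/4$. PDDA gives every agent a \emph{seller} copy, which is matched to a later agent, and a \emph{buyer} copy, which is matched to an earlier one. It loses a factor $2$ in matching the copies, and another factor $2$ in choosing one copy of each agent.

\subsection*{Main contributions}

We raise the guarantee from $1/4$ to $0.34$ (Theorem \ref{th:main}). We keep the buyers and sellers of PDDA and replace both of its steps.

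The first step produces a fractional plan, in which a buyer's capacity is committed only when a seller is about to leave. We consider a planner who knows a distribution over inputs. Her optimal Lagrange multipliers are martingales, and we build a feasible solution of the offline dual from their running maxima and minima. The minimax theorem then removes the distribution.

The second step rounds the plan. In a general graph, a seller may be free exactly when her buyers are taken, and we must prevent this. We give each agent a \emph{mark}, make sure that matched agents are marked, and keep the marks independent. Independence forces us to mark some agents who are not matched. We limit this waste by letting a seller's choice depend on the marks that her buyers already carry. The best such rule within our scheme is a maximum flow.

\subsection*{Related literature}

The closest work is \citet{abjs}. \citet{ds} also obtained the ratio $1/4$, and the merged paper \citep{merged} proves it whenever agents leave in order of arrival. We know of no better published guarantee. For unweighted graphs with arbitrary departures, see \citet{huang}.

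The proof in \citet{merged} is a reduction to online bipartite matching with free disposal \citep{feldman}, and the reduction halves the competitive ratio. The ratio for free disposal has since been raised above $1/2$ by \citet{fahrbach}, to $0.5368$ by \citet{bc}, and to $0.6$ by \citet{fh}. The last of these would give $0.3$ here. Since no algorithm for free disposal beats $1-1/e$ \citep{kvv}, using one as a black box cannot give more than $(1-1/e)/2\approx0.316$.

Several of our tools have precedents. \citet{kmps} derive online algorithms from the minimax theorem and martingale inequalities. They follow the posterior mean of the offline optimum, whereas we work with multipliers. Integrating over value thresholds is taken from \citet{devanur}. Online rounding of bipartite fractional matchings is studied by \citet{nsw}, and \citet{bdm} control correlations by discarding unmatched vertices. Flows that are optimal for a chain of sets of sinks go back to \citet{megiddo}.

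\section{Model}

An input is a finite sequence of events of two kinds.
\begin{itemize}
\item The next agent $j$ \emph{arrives}. The planner sees a value $v_{i,j}\ge0$ for each agent $i$ who is present.
\item The oldest present agent $i$ becomes \emph{critical}. The planner has a last chance to match her, and then she leaves.
\end{itemize}
Agents are numbered in order of arrival, and all of them eventually leave. The model of \citet{abjs} is the case in which $i$ becomes critical just after period $i+d$. As in PDDA, a matched agent keeps her virtual copies until she becomes critical. We count her as present until then, and her values are observed.

Two unmatched agents can be matched if both are present, and matches are final. The input is fixed in advance and unknown to the planner. We write $\A$ for the expected value collected by the algorithm and $\OPT$ for the value of a maximum-weight matching in hindsight. An algorithm is $c$-competitive if $\A\ge c\,\OPT$ on every input.

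\section{Main results}

Section \ref{sec:plans} defines fractional plans and their value, and states that a good plan exists. Section \ref{sec:rounding} turns any plan into a matching that is worth at least as much in expectation.

\subsection{Fractional plans for buyers and sellers}\label{sec:plans}

Two explicit functions account for the cost of rounding. Throughout, $c=0.34$ and $\kappa=260/49$.

The first function concerns sellers. Let
\[
H(v)=\begin{cases}0.16-0.55v+0.465v^2,&0\le v\le0.2,\\ 0.0686\,e^{-\kappa(v-0.2)},&v\ge0.2,\end{cases}
\qquad
\varphi(Y)=\begin{cases}Y,&Y\le c,\\ \frac12-H(Y-c),&Y\ge c.\end{cases}
\]
The function $H$ is continuously differentiable, convex and decreasing. Hence $\varphi$ is concave and increasing, has slopes in $[0,1]$, and tends to $1/2$. A seller who requests a total amount $Y$ will be matched with probability at least $\varphi(Y)$.

The second function concerns buyers. Let $\eta$ be the piecewise linear function on $[1/2,1]$ with breakpoints
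\[
\begin{array}{c|ccccc}
r&1/2&5/8&3/4&7/8&1\\\hline
\eta(r)&0.5&0.621&0.725&0.794&0.818
\end{array}
\]
and put
\[
h(\ell)=\int_{1-\ell}^1\frac{\eta(r)}r\,dr\quad(0\le\ell\le1/2),\qquad B=h(1/2)=0.47151\ldots
\]
A buyer who has supplied a total amount $h(\ell)$ will be marked with probability $\ell$.

A \emph{plan} is a deterministic online rule. When $i$ becomes critical, it assigns an amount $y_{i,j}\ge0$ to every other present agent $j$, as a function of the events so far. It must satisfy $\sum_iy_{i,j}\le B$ for every $j$ on every input. Its \emph{value} on an input is
\[
\V=\sum_i\int_0^\infty\varphi\big(Y_i(\theta)\big)\,d\theta,\qquad\text{where }\ Y_i(\theta)=\sum_{j>i:\ v_{i,j}>\theta}y_{i,j}.
\]

\begin{proposition}\label{prop:plan}
There is a plan with $\V\ge c\,\OPT$ on every input.
\end{proposition}

The proof is in Section \ref{sec:proofplan} and has three ingredients. For a known distribution over inputs, the value of the best plan splits into an income for each seller and an income for each buyer. The multipliers of that plan yield a feasible offline dual solution. Finally, each income is at least $c$ times the corresponding dual variable in expectation.

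\subsection{Arbitrary graphs}\label{sec:rounding}

Every present agent $j$ has a deterministic \emph{load} $\ell_j\le1/2$ and a random \emph{mark} $X_j\in\{0,1\}$. Both are $0$ when she arrives. We maintain the following invariant.
\begin{quote}
(I) The marks of the present agents are independent, $\P[X_j=1]=\ell_j$, and every matched agent who is present is marked.
\end{quote}

Suppose that $i$ becomes critical. For each $j$ with $y_{i,j}>0$, define the new load $\ell'_j\le1/2$ by $h(\ell_j')=h(\ell_j)+y_{i,j}$, and let
\[
g_j=\ell'_j-\ell_j,\qquad\delta_j=\ln\frac{1-\ell_j}{1-\ell'_j},\qquad r_j=\frac{g_j}{\delta_j}.
\]
Relabel these buyers $1,\dots,n$ so that $r_1\le\dots\le r_n$, and write $y_k$ for the amount assigned to buyer $k$.

The \emph{reference process} starts from independent marks with probabilities $\ell_1,\dots,\ell_n$. In step $k=1,\dots,n$, if buyer $k$ is unmarked, it marks her with probability $g_k/(1-\ell_k)$. Let $\pi_k$ be the law of the marks after $k$ steps. Then $\pi_n$ is the product law with probabilities $\ell'_1,\dots,\ell'_n$.

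We represent this process by a network with nodes $(k,\xi)$, where $0\le k\le n$ and $\xi\in\{0,1\}^n$.
\begin{itemize}
\item From $(k-1,\xi)$ there is a \emph{staying arc} to $(k,\xi)$. If $\xi_k=0$, there is also a \emph{marking arc} to $(k,\xi+e_k)$. The capacity of an arc is the probability that the reference process uses it.
\item A source feeds each node $(0,\xi)$ through an arc of capacity $\pi_0(\xi)/2$.
\item Buyer $k$ has a sink. Any part of the flow that enters a marking arc of step $k$ may be diverted to sink $k$ at the midpoint of the arc.
\end{itemize}
Let $F(S)$ be the maximum flow into the sinks of a set $S$ of buyers. Open the sinks one at a time, in decreasing order of the buyer's value to $i$, and each time augment to a maximum flow along shortest paths. An augmentation never reduces the flow into a sink. So the final flow $f$ sends at least $F(S_\theta)$ to the set $S_\theta$ of buyers whose value exceeds $\theta$, for all $\theta$ simultaneously.

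\begin{algorithm}[ht]
\caption{Independent Marking: processing a critical agent $i$}
\begin{enumerate}
\item If $i$ is unmarked, declare her \emph{active} with probability $1/(2(1-\ell_i))$.
\item Compute $f$, and let $\xi$ be the current marks of the $n$ buyers. If $i$ is active, give her a \emph{token} with probability $2f(\text{source},(0,\xi))/\pi_0(\xi)$.
\item Starting at $(0,\xi)$, repeat for $k=1,\dots,n$:
\begin{enumerate}
\item Follow a random outgoing arc. If $i$ holds the token, choose it in proportion to the flow entering it. Otherwise, choose it in proportion to its capacity minus that flow.
\item If it is a marking arc, mark buyer $k$. If in addition $i$ holds the token, then with probability equal to the diverted fraction of that arc's flow, match $i$ to $k$ and remove the token.
\end{enumerate}
\item Replace each $\ell_k$ by $\ell'_k$.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:round}
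For every plan and every input, Independent Marking outputs a matching with $\A\ge\V$.
\end{proposition}

The proof is in Section \ref{sec:proofround}. It rests on the following bound, which is proved in Section \ref{sec:proofflow}.

\begin{lemma}\label{lem:flow}
For every set $S$ of buyers, $F(S)\ge\varphi\big(\sum_{k\in S}y_k\big)$.
\end{lemma}

Running Independent Marking on the plan of Proposition \ref{prop:plan} gives the main result.

\begin{theorem}\label{th:main}
There is a randomized $0.34$-competitive algorithm for arbitrary graphs and arbitrary nonnegative values.
\end{theorem}

\section{Analysis}

This section proves the two propositions and the lemma. Claims \ref{cl:constants}, \ref{cl:G} and \ref{cl:H} concern only the explicit functions above, and are proved in Appendix \ref{app}.

\subsection{Proof of Proposition \ref{prop:plan}}\label{sec:proofplan}

Let $\sigma=2c$, and for $Y\ge0$ and $\rho\in[0,1]$ define
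\[
\mu(Y)=\frac1\sigma\int_0^\infty e^{-x/\sigma}\varphi'(Y+x)\,dx,\qquad
\Phi(Y)=\int_0^Y\mu(x)\,dx,\qquad
\varphi^*(\rho)=\sup_{Y\ge0}\big(\varphi(Y)-\rho Y\big).
\]
The function $\mu$ is continuous and decreases to $0$. It satisfies $\sigma\mu'=\mu-\varphi'$ almost everywhere, so
\begin{equation}\label{eq:ode}
\varphi(Y)-\Phi(Y)=\sigma\big(\mu(0)-\mu(Y)\big).
\end{equation}

\begin{claim}\label{cl:constants}
We have $B\ge2c\ln2$ and $\mu(0)\ge1/2$. Moreover, $\varphi(Y+c)\ge c+\Phi(Y)$ for all $Y\ge0$.
\end{claim}

\paragraph{Reduction to a known distribution.}
It suffices to show that for every finite set $\Omega$ of inputs and every distribution with full support on $\Omega$, some plan has $\E\V\ge c\,\E\OPT$.

Indeed, the plans restricted to $\Omega$ form a polytope, on which $\V$ is continuous and concave. By the minimax theorem, one of them then has $\V\ge c\,\OPT$ on all of $\Omega$. We extend it by zero to other histories. The set of all plans is compact in the product topology, and each input imposes a closed condition. Every finite family of these conditions can be met, so one plan meets all of them.

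\paragraph{Multipliers.}
Fix $\Omega$ and the distribution. Let $s_j$ and $t_j$ be the positions in the input at which $j$ arrives and becomes critical. Let $\mathcal F_t$ be generated by the first $t$ events, padding short inputs with empty events.

Take a plan that maximizes $\E\V$. Only finitely many values occur in $\Omega$, so the objective is a finite positive combination of terms $\varphi(\text{linear form})$. The constraints are linear. The Karush--Kuhn--Tucker conditions therefore give
\begin{itemize}
\item multipliers $\beta_j\ge0$, which depend on the whole input and vanish unless $\sum_iy_{i,j}=B$, and
\item supergradients $\rho_{i,\theta}\in[0,1]$ of $\varphi$ at $Y_i(\theta)$, which are known at time $t_i$ and are step functions of $\theta$,
\end{itemize}
such that, whenever $j>i$ is present at time $t_i$,
\begin{equation}\label{eq:kkt}
\int_0^{v_{i,j}}\rho_{i,\theta}\,d\theta\le\E[\beta_j\mid\mathcal F_{t_i}],\qquad\text{with equality if }y_{i,j}>0.
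\end{equation}
For $\theta$ above all values we have $Y_i(\theta)=0$ and $\rho_{i,\theta}=1$. For an agent who does not occur in the input, set $\beta_j=0$ and $\rho_{j,\theta}=1$.

Since $\varphi(Y_i(\theta))=\varphi^*(\rho_{i,\theta})+\rho_{i,\theta}Y_i(\theta)$, complementary slackness gives
\begin{equation}\label{eq:value}
\E\V=\sum_i\E\int_0^\infty\varphi^*(\rho_{i,\theta})\,d\theta+B\sum_j\E\beta_j .
\end{equation}

\paragraph{Continuous martingales.}
For the analysis only, we reveal each event gradually. Number the possible outcomes of event $t+1$. If the outcome is the $k$th, an observer sees $W_s+se_k$ for $s\ge0$, where $W$ is an independent standard Brownian motion with one coordinate per outcome. By Bayes' rule, her posterior on $\Omega$ is continuous in $s$. By the law of large numbers, it converges to the posterior given $\mathcal F_{t+1}$.

Compress $s\in[0,\infty]$ into the interval $[t,t+1]$, and do this for every $t$. The resulting conditional expectations $\beta_j(t)$ of $\beta_j$ and $\rho_{i,\theta}(t)$ of $\rho_{i,\theta}$ are continuous bounded martingales in real time $t$. At integer times they equal the conditional expectations given $\mathcal F_t$.

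Suppose that $i<j$ and $s_j\le t\le t_i$. The observer then knows $v_{i,j}$, and knows that $j$ will be present at time $t_i$. Taking conditional expectations in \eqref{eq:kkt}, we get
\begin{equation}\label{eq:allt}
\int_0^{v_{i,j}}\rho_{i,\theta}(t)\,d\theta\le\beta_j(t)\qquad(s_j\le t\le t_i).
\end{equation}

\paragraph{An offline dual solution.}
Let $m_{i,\theta}=\min_t\rho_{i,\theta}(t)$, and define
\[
\lambda^s_i=\int_0^\infty\big(1-\min\{2m_{i,\theta},\rho_{i,\theta}\}\big)\,d\theta,\qquad
\lambda^b_j=\max_{t\ge s_j}\ \min\Big\{\beta_j(t),\ 2\min_{s_j\le t'\le t}\beta_j(t')\Big\}.
\]
Set $\lambda^b_j=0$ if $j$ does not occur. All these numbers are nonnegative. For every edge $(i,j)$ with $i<j$, inequality \eqref{eq:allt} gives
\[
v_{i,j}-\lambda_i^s\le\int_0^{v_{i,j}}\min\{2m_{i,\theta},\rho_{i,\theta}\}\,d\theta
\le\min\Big\{\beta_j(t_i),\ 2\min_{s_j\le t'\le t_i}\beta_j(t')\Big\}\le\lambda_j^b .
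\]
Summing over an optimal matching,
\begin{equation}\label{eq:dual}
\OPT\le\sum_k(\lambda_k^s+\lambda_k^b).
\end{equation}

\begin{claim}\label{cl:buyer}
$\E\lambda_j^b\le2\ln2\cdot\E\beta_j$.
\end{claim}
\begin{proof}
Condition on the history at time $s_j$, and let $V=\beta_j(s_j)$. Then $V\le\lambda_j^b\le2V$. For $z\in(V,2V)$, the event $\lambda_j^b>z$ requires $\beta_j(t)$ to reach $z$ before $z/2$. By continuity and optional stopping, this has probability at most $(V-z/2)/(z/2)$. So the conditional expectation of $\lambda_j^b$ is at most
\[
V+\int_V^{2V}\Big(\frac{2V}z-1\Big)dz=2V\ln2.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:seller}
$c\,\E\lambda_i^s\le\E\int_0^\infty\varphi^*(\rho_{i,\theta})\,d\theta$.
\end{claim}
\begin{proof}
Fix $\theta$ and drop the subscripts. Let $Z\in[0,\infty]$ be the length of the interval $\{Y\ge0:\mu(Y)\ge m\}$, so that $\mu(Z)\le m$. Stopping when $\rho(t)$ first falls to $x$ or below shows that $\E[\rho\one\{m\le x\}]\le x\,\P[m\le x]$. Hence
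\[
\E[\rho Z]=\int_0^\infty\E\big[\rho\one\{m\le\mu(Y)\}\big]\,dY\le\int_0^\infty\mu(Y)\,\P[m\le\mu(Y)]\,dY=\E\Phi(Z).
\]
If $Z=\infty$, then $m=0$ and almost surely $\rho=0$, and we read $\rho Z$ as $0$.

Now use $Y=Z$ and $Y=Z+c$ in the definition of $\varphi^*$. By \eqref{eq:ode} and Claim \ref{cl:constants},
\begin{align*}
\varphi^*(\rho)+\rho Z-\Phi(Z)&\ge\sigma\big(\mu(0)-\mu(Z)\big)\ge c(1-2m),\\
\varphi^*(\rho)+\rho Z-\Phi(Z)&\ge\varphi(Z+c)-\Phi(Z)-c\rho\ge c(1-\rho).
\end{align*}
Taking expectations gives $\E\varphi^*(\rho)\ge c\,\E[1-\min\{2m,\rho\}]$. Integrate over $\theta$.
\end{proof}

Since $B\ge2c\ln2$, the two claims together with \eqref{eq:value} and \eqref{eq:dual} give $\E\V\ge c\,\E\OPT$. \qed

\subsection{Proof of Proposition \ref{prop:round}}\label{sec:proofround}

Assume that (I) holds when $i$ becomes critical. Then $i$ is active with probability $1/2$, independently of all other marks. So the walk starts at $(0,\xi)$ with probability $\pi_0(\xi)$, and it starts there with the token with probability $f(\text{source},(0,\xi))$.

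By induction on $k$, the walk visits $(k,\xi)$ with probability $\pi_k(\xi)$, and it visits that node with the token with probability equal to the flow through it. Indeed, if this holds in layer $k-1$, then step 3(a) enters each arc with probability equal to its capacity, and enters it with the token with probability equal to its flow.

The final marks of the $n$ buyers therefore have law $\pi_n$. They are independent of the marks of the remaining agents, which were not consulted. A match is made only between an unmarked $i$ and a buyer who was unmarked and becomes marked, and $i$ has only one token. So the output is a matching, and (I) holds again after $i$ leaves. Arrivals also preserve (I).

Finally, $i$ is matched to $k$ with probability equal to the flow into sink $k$. By Lemma \ref{lem:flow}, the expected value collected in this step is at least
\[
\int_0^\infty F(S_\theta)\,d\theta\ge\int_0^\infty\varphi(Y_i(\theta))\,d\theta .
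\]
Sum over $i$. \qed

\subsection{Proof of Lemma \ref{lem:flow}}\label{sec:proofflow}

At a step $k\notin S$ we can split the flow in proportion to the capacities. In this way every flow in the network built on $S$ alone lifts to the full network. So assume $S=\{1,\dots,n\}$, and put $T_k=y_1+\dots+y_k$. We may also drop flow at any node, since deleting the dropped paths leaves the flow into the sinks unchanged. The \emph{density} at a node $(k,\xi)$ is the flow there divided by $\pi_k(\xi)$.

Since $1/2\le\eta(r)\le\min\{r,0.818\}$, we have
\begin{equation}\label{eq:basic}
y_k\le g_k,\qquad\delta_k/2\le y_k\le0.818\,\delta_k.
\end{equation}

\paragraph{Small total amounts.}
For $r\in[1/2,1]$ and $s\ge1/2$, let
\[
G(r,s)=\int_0^r\min\{c/s,\ln(1/z)\}\,dz=\int_0^{c/s}\min\{r,e^{-P}\}\,dP .
\]

\begin{claim}\label{cl:G}
$G\ge c$ on the convex hull of the graph of $\eta$.
\end{claim}

\begin{claim}\label{cl:small}
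If $T_n\le c$, then $F(S)\ge T_n$.
\end{claim}
\begin{proof}
Let $P_k=\sum_{m>k}\delta_m$ and $a_k=1-e^{-P_k}$. By \eqref{eq:basic}, $P_0\le2c<\ln2$, so $a_0\le1/2$. We route flow with constant density $a_k$ on layer $k$, spreading every amount in proportion to the capacities.

We have $(1-a_{k-1})(1-\ell_k)=(1-a_k)(1-\ell'_k)$, and therefore
\[
a_{k-1}(1-\ell_k)-g_k=a_k(1-\ell_k').
\]
So filling all marking arcs of step $k$ leaves density $a_k$ on the nodes with $\xi_k=0$. The nodes with $\xi_k=1$ would receive $a_{k-1}\ell_k+g_k$ in total, which exceeds $a_k\ell'_k$ by $a_{k-1}-a_k$. Divert $\min\{g_k,a_{k-1}-a_k\}$ to sink $k$, and drop the rest of the excess.

Let $r(P)=r_k$ for $P\in[P_k,P_{k-1})$. This function is nonincreasing because of the order of the buyers. With $N(z)=\sum_k\delta_k\one\{r_k>z\}$, we obtain
\[
F(S)\ge\sum_k\min\Big\{r_k\delta_k,\int_{P_k}^{P_{k-1}}e^{-P}dP\Big\}
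\ge\int_0^{P_0}\min\{r(P),e^{-P}\}\,dP=\int_0^1\min\{N(z),\ln(1/z)\}\,dz .
\]
Put $\eta_k=y_k/\delta_k$. Then $N(z)=\sum_k(y_k/c)\cdot(c/\eta_k)\one\{r_k>z\}$, and the weights $y_k/c$ sum to at most $1$. The last integrand is concave in $N(z)$ and vanishes at $0$, so
\[
F(S)\ge\sum_k\frac{y_k}c\,G(r_k,\eta_k).
\]
The point $(r_k,\eta_k)$ is the average of $(r,\eta(r))$ under the probability measure $dr/(\delta_kr)$ on $[1-\ell_k',1-\ell_k]$. Claim \ref{cl:G} completes the proof.
\end{proof}

\paragraph{The greedy flow.}
Fill the source arcs. At each step, send as much as possible into the marking arcs and divert all of it to the sink. Let $p_k$ be the resulting density on layer $k$, viewed as a random variable under $\pi_k$. It depends only on $\xi_1,\dots,\xi_k$. We have $p_0=1/2$ and
\begin{equation}\label{eq:greedy}
p_k=\begin{cases}p_{k-1}\,\ell_k/\ell_k',&\xi_k=1,\\ \big(1-(1-p_{k-1})e^{\delta_k}\big)^+,&\xi_k=0,\end{cases}
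\qquad\E p_k=\E\max\{p_{k-1}-g_k,\ p_{k-1}\ell_k\}.
\end{equation}
The first $k$ sinks receive $1/2-\E p_k$ in total.

No flow delivers more to these sinks. Indeed, any flow path can be ended at its first marking arc. After this change, the flow that starts at $(0,\xi)$ uses only marking arcs that leave the nodes $(\cdot,\xi)$. It is bounded by $\pi_0(\xi)/2$ and by the total capacity of those arcs in the first $k$ steps. The greedy flow attains the smaller of the two bounds.

Applying Claim \ref{cl:small} to the first $k$ buyers, we conclude that
\begin{equation}\label{eq:mean}
\E p_k\le1/2-T_k\qquad\text{whenever }T_k\le c .
\end{equation}

\begin{claim}\label{cl:envelope}
For every $k$, we have $p_k\le0.274\,e^{-2(T_k-c)}$ at every node.
\end{claim}
\begin{proof}
Let $\tau(p)=\int_p^{1/2}\max\{1/(2x),\,0.818/(1-x)\}\,dx$, with $\tau(0)=\infty$. The first case of \eqref{eq:greedy} increases $\tau$ by at least $\frac12\ln(\ell_k'/\ell_k)\ge g_k/(2\ell_k')\ge y_k$. The second increases it by at least $0.818\,\delta_k\ge y_k$. Hence $\tau(p_k)\ge T_k$.

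The two terms in the maximum cross at $p^*=1/2.636$. For all $p\in(0,1/2]$ we have $\tau(p)\le\tau(p^*)+\frac12\ln(p^*/p)$, where $\tau(p^*)=0.818\ln(2-2p^*)=0.17680\ldots$. It remains to note that $p^*e^{2\tau(p^*)-2c}=0.2737\ldots$.
\end{proof}

\paragraph{Large total amounts.}
We need four properties of $H$.

\begin{claim}\label{cl:H}
\begin{enumerate}
\item[(a)] $H$ is log-concave, and $H(v+y)\ge e^{-\kappa y}H(v)\ge(1/2-y)H(v)$ for $v,y\ge0$.
\item[(b)] $-0.274\,e^{-2v}H'(v)\le H(v)$ for $v\ge0$.
\item[(c)] $(0.66-v)^2/4\le H(v)$ for $0\le v\le1/2$.
\item[(d)] $0.16-(0.16+u)\ell\ge0.55\big(0.274\,e^{2u}(1-\ell)-u\big)$ for $0\le u\le c$ and $0\le\ell\le1/2-u$.
\end{enumerate}
\end{claim}

We show by induction that $\E p_k\le1/2-\varphi(T_k)$. The case $k=n$ is the lemma. If $T_k\le c$, the bound is \eqref{eq:mean}. Otherwise, write $p=p_{k-1}$ and drop the subscript $k$ from $y,g,\ell$. Note that $\ell\le1/2-g\le1/2-y$.

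\emph{Case 1: $T_{k-1}=c+v$ with $v\ge0$.} Claim \ref{cl:envelope} gives $p\le\bar p=0.274\,e^{-2v}$. By \eqref{eq:greedy} and the induction hypothesis,
\[
\E p_k\le H(v)\max\{1-y/\bar p,\ 1/2-y\}.
\]
By Claim \ref{cl:H}(b) and convexity, $H(v)(1-y/\bar p)\le H(v)+yH'(v)\le H(v+y)$. Claim \ref{cl:H}(a) handles the second term.

\emph{Case 2: $T_{k-1}=c-u$ and $y=u+v$ with $u,v>0$.} Here $\E p\le0.16+u$ and $p\le\bar p=0.274\,e^{2u}$. Let
\[
D(x)=\E\max\{p-x,\ p\ell\},\qquad\bar x=\bar p(1-\ell),\qquad M=(0.16+u)\ell .
\]
The function $D$ is convex and nonincreasing, $D(\bar x)=\ell\,\E p\le M$, and $\E p_k=D(g)$.

Define $z$ by $h(\ell+z)=h(\ell)+u$. Since $h'\le1$, we have $z\ge u$ and $g\ge z+v$. If buyer $k$ supplied only the amount $u$, then $r_k$ would increase and the buyers would still be in order. So \eqref{eq:mean} applies to that instance and gives $D(z)\le0.16$.

If $z+v\ge\bar x$, then by Claim \ref{cl:H}(c),
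\[
D(g)\le M\le(0.16+u)(1/2-u-v)\le(0.66-v)^2/4\le H(v).
\]
If $z+v<\bar x$, then Claim \ref{cl:H}(d) gives $0.16-M\ge0.55(\bar x-u)\ge0.55(\bar x-z)$. By the convexity of $D$ and of $H$,
\[
D(g)\le D(z+v)\le0.16-\frac v{\bar x-z}(0.16-M)\le0.16-0.55v\le H(v).
\]
This completes the induction. \qed

\section{Examples}\label{sec:examples}

Two examples show that independent marks cannot support lossless rounding. In both, the seller is active with probability $1/2$ and would like to match each of two buyers with probability $1/4$.

First, let both buyers have load $0$, and raise both loads to $\ell'$. A match requires a mark, so the seller is matched with probability at most $1-(1-\ell')^2$. To reach $1/2$ we need $\ell'\ge1-1/\sqrt2>1/4$. Some marks must therefore be wasted, which is why $B<1/2$.

Second, raise both loads from $1/4$ to $1/2$. Both buyers are already marked with probability $1/16$, so the seller is matched with probability at most $15/32$. This is why $\varphi$ bends before it reaches $1/2$.

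\section{Conclusion}

The optimal competitive ratio for this market lies between $0.34$ and the upper bound $1/2$ of \citet{abjs}. We have not determined it.

If rounding were lossless, we could take $B=1/2$ and $\varphi(Y)=\min\{Y,1/2\}$, and the proof of Proposition \ref{prop:plan} would give $c=1/(4\ln2)\approx0.361$. We do not know whether a randomized algorithm achieves this ratio. Section \ref{sec:examples} indicates that it would require correlated marks, or a plan that avoids such configurations.

Efficiency is also open. For a bounded horizon and a finite set of possible values, the plan solves a finite convex program. Both that program and our networks can have exponential size.

\appendix
\section{Missing proofs}\label{app}

\subsection{Proof of Claim \ref{cl:G}}

The inequality $G(r,s)\ge c$ is equivalent to
\[
\int_0^1\min\{r,e^{-ct/s}\}\,dt-s\ge0 .
\]
The function $s\mapsto e^{-ct/s}$ is concave for $s\ge ct/2$, and so for $s\ge1/2$. The left side is therefore jointly concave in $(r,s)$, and it suffices to check the five breakpoints of $\eta$.

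At $(1/2,1/2)$ we have $c/s<\ln(1/r)$, so $G=rc/s=c$. At the other four we have $c/s>\ln(1/r)$, so $G=r(1+\ln(1/r))-e^{-c/s}$. In order, these values exceed $0.3403$, $0.3401$, $0.3401$ and $0.34008$. \qed

\subsection{Proof of Claim \ref{cl:H}}

(a) The quadratic piece of $H$ has real roots, so it is log-concave on $[0,0.2]$, where it is positive. Hence $-H'/H$ increases on $[0,0.2]$ to $0.364/0.0686=\kappa$, and it is constant afterwards. This gives log-concavity and the first inequality. For the second, the maximum of $(1/2-y)e^{\kappa y}$ is $e^{\kappa/2-1}/\kappa<0.99$.

(b) For $v\ge0.2$, use $0.274\,\kappa<1.46<e^{0.4}$. For $v\le0.2$, the bound $e^{2v}\ge1+2v+2v^2$ gives
\[
e^{2v}H(v)+0.274\,H'(v)\ge0.0093+0.0248v-0.315v^2-0.17v^3 .
\]
The right side is concave, and it is positive at $0$ and at $0.2$.

(c) On $[0,1/2]$, the maximum of $(0.66-v)^2e^{\kappa v}/4$ is $e^{0.66\kappa-2}/\kappa^2=0.1595\ldots<0.16$. By (a), $H(v)\ge0.16\,e^{-\kappa v}$.

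(d) Both sides are affine in $\ell$, so we check the two endpoints. For $\ell=0$, the right side is convex in $u$, and it is below $0.151$ at $u=0$ and at $u=c$.

For $\ell=1/2-u$, the left side minus the right side is
\[
0.08+0.21u+u^2-0.07535\,(1+2u)e^{2u}.
\]
On $[0,c]$ we have $(1+2u)e^{2u}\le1+4u+6u^2+6.7u^3$. Indeed, the Taylor coefficients are positive, so it is enough to check this at $u=c$. The difference is thus at least
\[
0.00465-0.0914u+0.5479u^2-0.505u^3 .
\]
For $u\le0.15$, this is at least $0.00465-0.0914u+0.472u^2$, which has negative discriminant. On $[0.15,c]$ the cubic increases, because its derivative is concave and is positive at both ends. \qed

\subsection{Proof of Claim \ref{cl:constants}}

Integrating the four linear pieces of $\eta$,
\[
B=0.318+0.016\ln\tfrac54+0.101\ln\tfrac65+0.311\ln\tfrac76+0.626\ln\tfrac87>0.4715>0.4714>2c\ln2 .
\]
Next, $\sigma\mu(0)=\sigma(1-e^{-1/2})+e^{-1/2}J$, where
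\[
J=\int_0^{0.2}e^{-v/\sigma}(0.55-0.93v)\,dv+\frac{0.364\,e^{-0.2/\sigma}}{\kappa+1/\sigma}=0.079973\ldots+0.040026\ldots
\]
So $\sigma\mu(0)=0.34034\ldots$, and $0.5\le\mu(0)\le0.501$.

It remains to show that $0.16-H(Y)\ge\Phi(Y)$ for all $Y\ge0$.

Suppose first that $Y\le c$. On $[0,c]$ we have $\sigma\mu'=\mu-1$, so $\mu(Y)=1-(1-\mu(0))e^{Y/\sigma}$. Using $e^x\ge1+x+x^2/2$, we get
\[
\Phi(Y)\le0.501Y-0.366Y^2-0.179Y^3 .
\]
Also $H''=0.93$ below $0.2$, and $H''\le0.364\,\kappa<1.932$ above it. Hence
\[
0.16-H(Y)\ge0.55Y-0.465Y^2-0.501\big((Y-0.2)^+\big)^2 .
\]
Since $0.049-0.099Y+0.179Y^2\ge0.035$ for all $Y$, it follows that
\[
0.16-H(Y)-\Phi(Y)\ge0.035Y-0.501\big((Y-0.2)^+\big)^2 .
\]
The right side is concave, and it is nonnegative at $0$ and at $c$.

Now suppose that $Y\ge c$. By \eqref{eq:ode}, $\Phi(\infty)=1/2-\sigma\mu(0)\le0.16$. Using Claim \ref{cl:H}(a),
\[
0.16-\Phi(Y)\ge\int_Y^\infty\mu(x)\,dx=\frac1\sigma\int_0^\infty e^{-x/\sigma}H(Y-c+x)\,dx\ge\frac{H(Y-c)}{1+\kappa\sigma}\ge0.21\,H(Y-c).
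\]
By log-concavity, $H(Y)/H(Y-c)\le H(c)/H(0)<0.21$. So $0.16-\Phi(Y)\ge H(Y)$, as required. \qed

\end{document}
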